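\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{Fragmenting uniform partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Rota's problem for ordered partitions:} the ordered
partitions of $[n]$, under refinement, are the faces of the permutohedron.
Can a largest antichain be obtained by fixing the number of blocks? We prove
that it can, for every $n$. The main step is to construct a fragmentation
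process which is uniform on the partitions with $k$ blocks for all
$k\geq 7n/10$. More generally, whenever $w_j/j!$ is log-concave there is a
Gibbs fragmentation on the range $k\geq 13n/15$, although there may be none
on the whole range. Both constructions come from an extension of Efron's
monotonicity theorem to dependent Bernoulli variables. We also settle the
asymptotic form of Rota's problem for integer partitions: the largest
antichain is $1+o(1)$ times the largest level.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\dots,n\}$ and fix positive weights $w_1,w_2,\dots$. A
\emph{Gibbs partition} of $[n]$ with $k$ blocks takes the value
$\{A_1,\dots,A_k\}$ with probability proportional to $\prod_i w_{|A_i|}$. A
\emph{Gibbs fragmentation on $k\geq k_0$} is a process
$(\Pi_k,\ k_0\leq k\leq n)$ in which
\begin{itemize}
\item[(i)] each $\Pi_k$ is a Gibbs partition of $[n]$ with $k$ blocks;
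\item[(ii)] each step splits one block in two.
\end{itemize}
We call it \emph{ordered} if the blocks of each $\Pi_k$ are listed in a
uniformly random order, and the two pieces of a split block take its place
in the list.

Berestycki and Pitman~\cite{BP} asked which weights admit such a process
with $k_0=1$. Goldschmidt, Martin and Span\`o~\cite{GMS} constructed one for
$w_j=(j-1)!$, by applying Efron's theorem~\cite{Efron} to independent
Bernoulli variables conditioned on their sum. They raised the question for
the exchangeable weights $w_j=(1-\alpha)(2-\alpha)\cdots(j-1-\alpha)$, where
$\alpha=-\infty$ stands for $w_j=1$. There the natural Bernoulli variables
are dependent. Moreover, the answer is negative for some $n$ when $-\alpha$
is large, and for all large $n$ when $w_j=1$ (see \cite{BP,GMS,Harper}).

Our first result shows that, for a class of weights containing all
$\alpha\in[-\infty,-1]$, a fixed positive fraction of the process can always
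be constructed.

\begin{thm}\label{thm:frag}
Let $n\geq1$. If $(w_j/j!)_{j\geq1}$ is log-concave, there is an ordered
Gibbs fragmentation on $k\geq 13n/15$. If $w_j=1$ for all $j$, there is one
on $k\geq 7n/10$.
\end{thm}

The value $7/10$ matters because of a question of Rota. A graded poset is
\emph{Sperner} if no antichain is larger than its largest level.
Rota~\cite{Rota} asked whether the partitions of $[n]$ under refinement have
this property. Canfield~\cite{Can78} showed that for large $n$ they do not,
and the ratio of the largest antichain to the largest level in fact tends to
infinity~\cite{CH}. Permutations, ordered by refinement of cycles, are
Sperner~\cite{HK}. The question has remained open for ordered partitions and
for integer partitions.

Let $\cO^n_k$ be the set of ordered partitions of $[n]$ into $k$ blocks, and
order $\cO^n=\bigcup_k\cO^n_k$ by the merging of adjacent blocks. This is
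the poset of non-empty faces of the permutohedron. Rossi~\cite{Rossi}
recently showed that the smaller of $\cO^n_k$ and $\cO^n_{k+1}$ can be
matched into the larger, except possibly when $(28n-36)/39<k<(13n+5)/18$.
The largest level has $k\sim n/(2\log 2)\approx0.7213\,n$, which is inside
this window. There consecutive levels have almost equal sizes, so a matching
has almost no room to spare. The exact coupling of Theorem~\ref{thm:frag}
overcomes this difficulty.

\begin{thm}\label{thm:sperner}
For every $n$, the poset $\cO^n$ is Sperner. Equivalently, the face lattice
of the permutohedron is Sperner.
\end{thm}

The problem for the $p(n)$ partitions of the integer $n$, ordered by
refinement, is surveyed by Canfield~\cite{Can03}. The best bound we know of
is due to Canfield and Engel~\cite{CE}: the largest antichain is at most
$e+o(1)$ times the largest level. We show that the ratio tends to $1$, in
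contrast to the case of set partitions.

\begin{thm}\label{thm:integer}
As $n\to\infty$, uniformly in $1\leq\ell\leq n$, a union of $\ell$
antichains of partitions of the integer $n$ has at most $1+o(1)$ times as
many elements as the $\ell$ largest levels together. In particular, the
largest antichain has size asymptotic to $\pi p(n)/(e\sqrt{6n})$.
\end{thm}

Section~\ref{sec:existence} reduces Theorem~\ref{thm:frag} to a coupling
result for dependent Bernoulli variables, and then proves that result.
Section~\ref{sec:sperner} deduces Theorem~\ref{thm:sperner}, and
Section~\ref{sec:integer} treats integer partitions. We do not determine the
values of $\alpha$ for which one can take $k_0=1$, nor whether the $o(1)$ in
Theorem~\ref{thm:integer} can be removed.

\section{Existence of the late stages of a fragmentation}
\label{sec:existence}

Encode a composition $(n_1,\dots,n_k)$ of $n$ by the set $S\subseteq[n-1]$
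of those $i$ for which positions $i$ and $i+1$ lie in the same part. Thus
$|S|=n-k$. Put
\begin{equation}\label{eq:W}
W(S)=\prod_{i=1}^k u_{n_i},\qquad u_j=w_j/j!,
\end{equation}
and let $X_s$ be a random set of size $s$ with law proportional to $W$.
Write the elements of $[n]$ in an independent uniformly random order, and
cut this list at the places not in $X_{n-k}$. An ordered partition with
block sizes $n_1,\dots,n_k$ arises from $\prod_i n_i!$ lists, so its
probability is proportional to $\prod_i w_{n_i}$.

It therefore suffices to find, for each $1\leq s\leq n-k_0$, a coupling with
$X_{s-1}\subset X_s$. We then join these couplings into a Markov chain and
use the same list throughout.

We study this problem for any positive function $W$ on the subsets of a
finite set $V$. Write $S+x$ and $S-y$ for adding and removing an element,
and set
\[
c_S(x)=\frac{W(S+x)}{W(S)}\quad(x\notin S),\qquad
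d(S)=\sum_{x\notin S}c_S(x).
\]
Call $W$ \emph{repulsive of degree $\Delta$} if
\[
c_{S+a}(x)\leq c_S(x)\leq1
\]
whenever these are defined and if, for each $S$ and $a$, the first
inequality is strict for at most $\Delta$ values of $x\notin S+a$. Given a
parameter $\kappa\geq0$, we measure the effect of $a$ on the other elements
by
\[
e(S,a)=\sum_{x\notin S+a}\big(c_S(x)-c_{S+a}(x)\big)\big(1-\kappa c_S(x)\big).
\]

\begin{prop}\label{prop:coupling}
Let $W$ be repulsive of degree $\Delta$ and let $1\leq s\leq|V|$. Suppose
that $\delta>0$ and $\kappa,\mu,\nu\geq0$ satisfy the following:
\begin{itemize}
\item[(a)] $d(S)\geq\delta s$ when $|S|<s$, and $d(S)\geq\delta s-1$ when
$|S|=s$;
\item[(b)] $e(S,a)\leq\nu$ for all $S$ and $a\notin S$, and
$\sum_{a\in T}e(T-a,a)\leq\mu|T|$ for all $T$;
\item[(c)] $\kappa(\delta+1+\Delta/4)\leq1$ and $\mu+\nu(1+1/\delta)<\delta$.
\end{itemize}
Then $X_{s-1}$ and $X_s$ can be coupled so that $X_{s-1}\subset X_s$.
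\end{prop}

For independent Bernoulli variables we may rescale the odds to be at most
$1$, and take $\Delta=\kappa=\mu=\nu=0$ with $\delta$ small. This recovers
the coupling used in \cite{GMS}. The conclusion is also known, for all $s$,
when $W$ is strongly Rayleigh~\cite{BBL}. That result cannot apply to
$w_j=1$, where the conclusion fails for some $s$ when $n$ is large.

\begin{cor}\label{cor:crude}
If $W$ is repulsive of degree $\Delta$ and $c_\emptyset\equiv1$, the
coupling exists for all $1\leq s\leq(|V|+1)/(3\Delta+\frac32)$.
\end{cor}

\begin{proof}
Adding an element lowers $d$ by at most $\Delta+1$, so
$d(S)\geq|V|-(\Delta+1)|S|$. Take $\kappa=0$, $\mu=\nu=\Delta$ and
$\delta=2\Delta+\frac12$.
\end{proof}

For example, uniform independent sets in a graph of maximum degree
$\Delta\geq1$ can be grown one vertex at a time up to this size. To see
this, give each edge inside $S$ a factor $\eta$ and let $\eta\downarrow0$.

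For uniform partitions we need sharper constants.

\begin{lemma}\label{lem:local}
Let $W$ be given by \eqref{eq:W} with $u_j=2^{j-1}/j!$, and let
$\kappa=3/10$. Then $d(S)\geq n-1-\frac53|S|$, and condition (b) holds with
$\mu=8/15$ and $\nu=7/10$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:frag}]
Replacing $u_j$ by $AB^ju_j$ does not change the law of $X_s$, so we may
assume that $u_1=u_2=1$. If $x\notin S$ separates parts of sizes $i$ and
$j$, then
\[
c_S(x)=c(i,j):=\frac{u_{i+j}}{u_iu_j}.
\]
By log-concavity $c(i,j)$ is non-increasing in each argument, and
$c(1,1)=1$. Merging two parts affects only the two neighbouring cuts. So $W$
is repulsive of degree $2$, and Corollary~\ref{cor:crude} covers
$s\leq2n/15$.

For $w_j=1$ the normalised weights are $u_j=2^{j-1}/j!$. Use
Lemma~\ref{lem:local} and take $\delta=5/3$. Then (a) holds for
$s\leq3n/10$, and the two inequalities in (c) read $19/20\leq1$ and
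$124/75<125/75$.
\end{proof}

We turn to Proposition~\ref{prop:coupling}. Following the idea of
Holley~\cite{Holley}, we look for the coupling as a stationary law for two
Markov chains run together. Our chains do not preserve inclusion, so the
joint generator will have negative rates. Its stationary measure has exactly
the right marginals, and the work lies in showing that it is positive.

On the sets of a given size, consider the generator
\[
\cL F(S)=\sum_{x\notin S}\sum_{y\in S}c_S(x)\big[F(S+x-y)-F(S)\big].
\]
It is irreducible, and it is reversible with respect to $W$ because
$W(S)c_S(x)=W(S+x)$. Let $P$ be a real function of the pairs $(S,a)$ with
$|S|=s-1$ and $a\notin S$. We always write $T=S+a$, and we think of
$W(T)P(S,a)$ as the mass of the pair $(S,T)$. The two marginals then have
densities
\[
I(S)=\sum_{x\notin S}c_S(x)P(S,x),\qquad J(T)=\sum_{a\in T}P(T-a,a)
\]
with respect to $W$. Put
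\begin{align}
G(S,a)&=I(S)-\sum_{x\notin T}c_T(x)P(S,x)\label{eq:G1}\\
&=c_S(a)P(S,a)+\sum_{x\notin T}\big(c_S(x)-c_T(x)\big)P(S,x),\label{eq:G2}
\end{align}
and define a linear operator $\cM=\cM_1+\cM_2+\cM_3$ by
\begin{align*}
\cM_1P(S,a)&=\sum_{x\notin T}c_T(x)\big[P(S,x)-P(S,a)\big],\\
\cM_2P(S,a)&=\sum_{x\notin T}\sum_{y\in S}c_T(x)\big[P(S+x-y,a)-P(S,a)\big],\\
\cM_3P(S,a)&=\sum_{y\in S}\big[G(T-y,y)-G(S,a)\big].
\end{align*}

\begin{lemma}\label{lem:marginals}
The equation $\cM P=0$ has a non-zero solution. For every solution, $I$ and
$J$ are constant and
\begin{equation}\label{eq:main}
d(T)P(S,a)+sG(S,a)-\cM_2P(S,a)=I+\sum_{y\in S}G(T-y,y).
\end{equation}
\end{lemma}

\begin{proof}
We claim that, for every $P$,
\begin{equation}\label{eq:intertwine}
\sum_{a\in T}\cM P(T-a,a)=\cL J(T),\qquad
\sum_{a\notin S}c_S(a)\,\cM P(S,a)=\cL I(S).
\end{equation}
In the first sum $\cM_3$ contributes nothing, by antisymmetry. The remaining
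terms give $\cL J(T)$ because, for $x\notin T$ and $y\in T$,
\[
J(T+x-y)=P(T-y,x)+\sum_{a\in T-y}P(T+x-y-a,a).
\]
For the second sum, observe that
\begin{equation}\label{eq:sym}
c_S(a)c_{S+a}(x)=c_S(x)c_{S+x}(a).
\end{equation}
So $\cM_1$ contributes nothing. By \eqref{eq:G1}, the contribution of
$\cM_3$ is
\[
\cL I(S)-\sum_{y\in S}\ \sum_{\substack{a,x\notin S\\ a\neq x}}
c_S(a)c_{S+a}(x)\big[P(S+a-y,x)-P(S,x)\big].
\]
On exchanging $a$ and $x$, we see that the subtracted sum is the
contribution of $\cM_2$. This proves \eqref{eq:intertwine}.

Since $\sum_TW(T)\cL J(T)=0$, the range of $\cM$ lies in a hyperplane, and
so its kernel is non-trivial. If $\cM P=0$ then $\cL I=0$ and $\cL J=0$, so
$I$ and $J$ are constant by irreducibility. Finally,
$\cM_1P(S,a)=I-G(S,a)-d(T)P(S,a)$, which gives \eqref{eq:main}.
\end{proof}

\begin{lemma}\label{lem:positive}
Under the hypotheses of Proposition~\ref{prop:coupling}, a non-negative,
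non-zero solution of $\cM P=0$ is positive everywhere.
\end{lemma}

\begin{proof}
Scale $P$ so that $J=s$. Computing the total mass in two ways gives
\[
I\sum_{|S|=s-1}W(S)=s\sum_{|T|=s}W(T)=\sum_{|S|=s-1}W(S)d(S),
\]
so $I\geq\delta s$. By (c) we have $\kappa<1$. Let $A$ be the maximum of
$P(S,a)/(1-\kappa c_S(a))$. From \eqref{eq:G2}, at every pair,
\begin{equation}\label{eq:Gbound}
c_S(a)P(S,a)\leq G(S,a)\leq c_S(a)P(S,a)+Ae(S,a).
\end{equation}

We first bound $A$. Choose $(S,a)$ attaining the maximum, and write
$c=c_S(a)$. Since $c_{S+x-y}(a)\geq c_{S+x}(a)$, and by \eqref{eq:sym},
\[
P(S+x-y,a)-P(S,a)\leq A\kappa\big(c-c_{S+x}(a)\big)
=A\kappa c\Big(1-\frac{c_T(x)}{c_S(x)}\Big).
\]
The product $c_T(x)\big(1-c_T(x)/c_S(x)\big)$ is at most $1/4$, and it is
non-zero for at most $\Delta$ values of $x$. Hence
$\cM_2P(S,a)\leq A\kappa cs\Delta/4$. By \eqref{eq:Gbound}, (b) and $J=s$,
\[
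\sum_{y\in S}G(T-y,y)\leq s-P(S,a)+A\mu s.
\]
Substitute these bounds into \eqref{eq:main} and use $d(T)+1\geq\delta s$.
We obtain
\[
As\big[(\delta+c)(1-\kappa c)-\kappa c\Delta/4-\mu\big]\leq I+s.
\]
The bracket equals $\delta-\mu+c\,[1-\kappa(\delta+c+\Delta/4)]$, which is
at least $\delta-\mu>0$. Therefore
\[
As\leq\frac{I+s}{\delta-\mu}\leq\frac{1+1/\delta}{\delta-\mu}\,I,
\]
and (c) gives $As\nu<I$.

Now suppose that $P$ vanishes at some pair $(S,a)$. There
$\cM_2P(S,a)\geq0$, so the left side of \eqref{eq:main} is at most
$sG(S,a)\leq As\nu$. The right side is at least $I$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
We use a continuity argument. Adjoin to $V$ a large set $R$ of new elements
and, for $0<\lambda\leq1$, put
\[
W_\lambda(S)=W(S\cap V)\,\lambda^{|S\cap R|}.
\]
The new elements interact with nothing, and the new value of $d(S)$ is at
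least the old value of $d(S\cap V)$. So every $W_\lambda$ satisfies the
hypotheses of the proposition, with the same constants. Let $\Lambda$ be the
set of $\lambda$ for which the corresponding equation $\cM P=0$ has a
non-negative, non-zero solution.

First we show that $1\in\Lambda$. Let $C=2s(\Delta+1)$ and take $|R|>2C+s$,
so that $d(T)>2C$ when $\lambda=1$. By Lemma~\ref{lem:marginals} there is a
solution with $\max|P|=1$ and $I\geq0$. By \eqref{eq:G2} we have
$|G|\leq\Delta+1$. So \eqref{eq:main} gives
\[
d(T)P(S,a)\geq I-C\ \text{ at a minimum of $P$},\qquad
d(T)P(S,a)\leq I+C\ \text{ at a maximum of $P$}.
\]
The first inequality shows that $\min P>-1$, so $\max P=1$. The second then
gives $I>C$. Returning to the first, we find that $\min P>0$.

The set $\Lambda$ is closed in $(0,1]$, by compactness. To see that it is
open, take $\lambda_0\in\Lambda$, with a solution $P_0$ which is positive by
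Lemma~\ref{lem:positive}. If $Q$ were a linearly independent solution, then
for a suitable real $t$ the solution $P_0-tQ$ would be non-negative and
non-zero, and would vanish somewhere. This contradicts
Lemma~\ref{lem:positive}, so the kernel at $\lambda_0$ is spanned by $P_0$.
Solutions of unit norm exist for every $\lambda$, and as
$\lambda\to\lambda_0$ their only possible limit points are
$\pm P_0/\|P_0\|$. They therefore have constant sign for $\lambda$ near
$\lambda_0$.

Thus $\Lambda=(0,1]$. Since $I$ and $J$ are constant, normalising the masses
$W_\lambda(T)P(S,a)$ gives the required coupling for each $W_\lambda$. Any
subsequential limit as $\lambda\downarrow0$ is such a coupling for $W$.
\end{proof}

The numerical estimates are still to be checked.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Here $c(i,j)=2/\binom{i+j}{i}$. Inspecting the cases $i+j\leq4$ shows that
\[
c(i,j)\geq1-\tfrac13(i-1)-\tfrac13(j-1)
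\]
for all $i$ and $j$. Summing over the $n-1-|S|$ cuts gives the bound on
$d(S)$.

Let
\[
F(l,v)=v\big[c(l,v)-c(l,v+1)\big]=\frac{lv}{l+v+1}\,c(l,v).
\]
This is symmetric, and it is non-increasing in each argument because
\[
\frac{F(l+1,v)}{F(l,v)}=\frac{(l+1)^2}{l(l+v+2)}\leq1.
\]
We have $F(1,4)=F(2,2)=4/15$. At $(1,1)$, $(1,2)$ and $(1,3)$, the product
$F\cdot(1-\kappa c)$ equals $7/30$, $4/15$ and $51/200$ respectively. Hence
\begin{equation}\label{eq:F}
F(l,v)\big(1-\kappa c(l,v)\big)\leq4/15\qquad\text{for all }l,v\geq1.
\end{equation}

Suppose that $a$ merges parts of sizes $i$ and $j$. If the other neighbour
of the first part has size $l$, the cut between them contributes
\[
h_l(i,j)=\big(c(l,i)-c(l,i+j)\big)\big(1-\kappa c(l,i)\big)
\]
to $e(S,a)$. So $e(S,a)$ has the form $h_l(i,j)+h_{l'}(j,i)$, with a term
omitted if the corresponding neighbour does not exist.

For a part of $T$ of size $b$, telescoping and \eqref{eq:F} give
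\[
\sum_{i=1}^{b-1}h_l(i,b-i)
=\sum_{v=1}^{b-1}\frac{F(l,v)}{v}\sum_{i=1}^v\big(1-\kappa c(l,i)\big)
\leq\frac4{15}(b-1).
\]
Summing over both sides of every part shows that we may take $\mu=8/15$.

For $\nu$, assume that $i\leq j$. The monotonicity of $F$ gives
\begin{equation}\label{eq:h}
h_l(i,j)\leq c(1,i)-c(1,i+j)=\frac2{i+1}-\frac2{i+j+1},
\end{equation}
and likewise with $i$ and $j$ exchanged. If $i\geq2$, these two bounds sum
to at most $2/(i+1)\leq2/3$. If $i=j=1$, they sum to $2/3$. In the remaining
case, $i=1$ and $j\geq2$, we have
\[
h_{l'}(j,1)\leq\frac2{(j+1)(j+2)}\leq\frac16.
\]
Moreover $h_1(1,j)=\frac7{10}-\frac7{5(j+2)}$, while for $l\geq2$ we have
$c(l,1)\leq\frac23$ and so
$h_l(1,j)\leq\frac23\cdot\frac45=\frac8{15}$. Either way the sum is at most
$7/10$.
\end{proof}

For $w_j=1$, the starting point in Theorem~\ref{thm:frag} cannot be taken to
be $o(n)$. Indeed, two given elements share a block of $\Pi_k$ with
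probability $S(n-1,k)/S(n,k)\leq1/k$, where $S(n,k)$ is the Stirling number.
So the size of a uniformly chosen block has mean $m=n/k$ and variance at
most $m$. If $k$ is even and $\Pi_{3k/2}$ refines $\Pi_k$, the two
partitions have at least $k/2$ blocks in common. Chebyshev's inequality at
the threshold $5m/6$ bounds the expected number of common blocks by $72k/m$.
Hence $k\geq n/144$. This is a version of the argument given for $k=2$ in
\cite{BP}.

\section{The Sperner property}\label{sec:sperner}

Below the range of Theorem~\ref{thm:frag} the levels grow quickly, and
explicit weights produce matchings. For large $n$ the next lemma is
contained in the result of Rossi~\cite{Rossi}. We give a direct proof which
is valid for all $n$.

\begin{lemma}\label{lem:matching}
If $k\geq1$ and $7k\leq5n-2$, there is an injection
$\cO^n_k\to\cO^n_{k+1}$ which maps each ordered partition to a refinement of
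itself.
\end{lemma}

\begin{proof}
Let $\psi(1)=2$, $\psi(2)=1$ and $\psi(b)=0$ for $b\geq3$. Give weight
$\psi(i)+\psi(j)$ to each covering relation which splits a block into pieces
of sizes $i$ and $j$. The splits of a block of size $b$ have total weight
$\phi(b)=2\sum_{0<i<b}\binom bi\psi(i)$, that is,
\[
\phi(1)=0,\qquad\phi(2)=8,\qquad\phi(b)=b(b+3)\quad(b\geq3).
\]
Let $Q(\pi)$ be the sum of $\phi$ over the block sizes of $\pi$. Since
$\phi(i+j)\geq\phi(i)+\phi(j)+8$, every merge raises $Q$ by at least $8$.

Suppose that $\sigma\in\cO^n_{k+1}$ has block sizes $b_1,\dots,b_{k+1}$. Its
merges have total weight
\[
R(\sigma)=2\sum_i\psi(b_i)-\psi(b_1)-\psi(b_{k+1}).
\]
We have $2\psi(b)-\phi(b)\leq14-10b$, with at least $2$ to spare when
$b\geq3$. Each of the two end blocks therefore saves at least $1$, and
\[
R(\sigma)-Q(\sigma)\leq14(k+1)-10n-2\leq8.
\]
Now let each $\pi\in\cO^n_k$ distribute a unit of mass among its splits, in
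proportion to their weights. Then $\sigma$ receives at most
$R(\sigma)/(Q(\sigma)+8)\leq1$. This verifies Hall's condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sperner}]
For $n\leq3$ the permutohedron is a point, a segment or a hexagon, and the
claim is clear. Let $n\geq4$ and $k_0=\lceil7n/10\rceil$. If $k<k_0$ then
$10k\leq7n-1$, so
\[
7k\leq5n-\frac{n+7}{10}<5n-1,
\]
and Lemma~\ref{lem:matching} applies.

Theorem~\ref{thm:frag} provides a random chain which is uniform on each of
$\cO^n_{k_0},\dots,\cO^n_n$. Extend it below level $k_0$ by following the
injections of Lemma~\ref{lem:matching} backwards for as long as possible. An
element $\pi$ with $k(\pi)$ blocks then lies on the chain with probability
$1/|\cO^n_{\max(k(\pi),k_0)}|$. An antichain $\cA$ meets the chain at most
once. Taking expectations, as in Lubell's argument~\cite{Lubell}, gives
\[
\sum_{\pi\in\cA}\frac1{|\cO^n_{\max(k(\pi),k_0)}|}\leq1.
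\]
Hence $|\cA|\leq\max_k|\cO^n_k|$.
\end{proof}

\section{Partial extension to integer partitions}\label{sec:integer}

For integer partitions we construct only an approximate flow, and it moves
only parts of bounded size. The mass released by the smallest parts is
spread over many larger sizes, each of which is hardly disturbed.

Put $\beta=\pi/\sqrt{6n}$, and let $m_j$ be the number of parts equal to $j$
in a uniform random partition of $n$. We use three facts.
\begin{itemize}
\item[(F1)] Any fixed finite collection of the variables $\beta jm_j$
converges in law to independent exponential variables of mean
$1$~\cite{Fristedt}.
\item[(F2)] The variable $\beta\sum_jm_j-\log(1/\beta)$ converges in law,
and the limit has density $\gamma(x)=\exp(-x-e^{-x})$~\cite{EL}.
\item[(F3)] For fixed $i\neq j$ we have $\PP(m_i=a,\,m_j=a')=O(\beta^2)$,
uniformly in $a$ and $a'$.
\end{itemize}
To see (F3), put $u=n-ia-ja'$. The number of partitions in question is
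\[
p(u)-p(u-i)-p(u-j)+p(u-i-j).
\]
The Hardy--Ramanujan expansion~\cite{HR} has the form
$p(u)=u^{-1}e^{\pi\sqrt{2u/3}}\big(C_0+C_1u^{-1/2}+O(u^{-1})\big)$. It shows
that this second difference is $O(p(u)/(u+1))$, which is $O(p(n)/n)$.

Fix $L\geq2$. For $j\leq L$ let $y_j=\beta m_j$ and $t_j=y_j+\dots+y_L$, and
write $t=t_1$ and $t_{L+1}=0$. By (F1), the limit law of $t$ is that of the
maximum of $L$ independent standard exponential variables. Its density
\[
\varphi(t)=Le^{-t}(1-e^{-t})^{L-1}
\]
is unimodal, with maximum $(1-1/L)^{L-1}$. For $0<\theta\leq1$ put
$\chi=\min(1,\theta/\varphi)$. This is a Lipschitz function with values in
$[\theta,1]$.

\begin{prop}\label{prop:antichain}
Fix $L$ and $\theta$. Uniformly over antichains $\cA$ of partitions of $n$,
\[
\sum_{\lambda\in\cA}\chi(t(\lambda))\leq
\big(\min\{\theta,(1-1/L)^{L-1}\}+o(1)\big)\beta p(n).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
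Let $\cF$ be a union of $\ell$ antichains. By passing to a subsequence, we
may assume that $\ell\beta\to\tau\in[0,\infty]$. If $\tau=\infty$, the
$\ell$ largest levels contain $(1-o(1))p(n)$ partitions by (F2), and there
is nothing to prove.

Suppose that $\tau=0$. Taking $\theta=1$ and then $L$ large gives
$|\cF|\leq(e^{-1}+o(1))\ell\beta p(n)$. The average size of the $\ell$
largest levels is at least that of the levels $k$ with
$|\beta k-\log(1/\beta)|\leq\varepsilon$. By (F2), on letting
$\varepsilon\downarrow0$, it is at least $(\gamma(0)-o(1))\beta p(n)$. Since
$\gamma(0)=e^{-1}$, the two bounds agree. The case $\ell=1$ gives the stated
asymptotic formula.

If $0<\tau<\infty$, choose $\theta$ so that the interval
$\{\gamma>\theta\}$ has length $\tau$. Writing $1=(1-\chi)+\chi$, we find
\[
\frac{|\cF|}{p(n)}\leq\E[1-\chi(t)]+\tau\theta+o(1)
=\int(\varphi-\theta)_++\tau\theta+o(1).
\]
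As $L\to\infty$, $\varphi(\cdot+\log L)$ converges to $\gamma$ in $L^1$. So
the bound tends to $\int_{\{\gamma>\theta\}}\gamma$. By (F2), this
proportion is attained asymptotically by $\ell$ consecutive levels.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:antichain}]
Define a probability vector by
\[
v_j(y)=\frac{e^{t_j}-e^{t_{j+1}}}{e^t-1},\qquad1\leq j\leq L.
\]
This is the velocity field of a monotone coupling, of Efron's type, for the
limiting exponential variables conditioned on their sum. We need only that
$v_j=0$ when $y_j=0$, that the partial derivatives of $v_j$ are $O(1+1/t)$,
and that
\begin{equation}\label{eq:div}
\sum_j\frac{\partial v_j}{\partial y_j}-\sum_jjv_j
=\frac{\sum_je^{t_j}-e^t}{e^t-1}-\frac{\sum_je^{t_j}-L}{e^t-1}
=\frac{\varphi'(t)}{\varphi(t)}.
\end{equation}

Fix $K\geq3$ and a multiple $H>2L$ of $L!$. Implied constants below may
depend on $L$, $\theta$, $K$ and $H$. For $b\in\{H,2H,\dots,KH\}$ let
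$z_b=\beta bm_b$, and put $Z=\sum_bz_b$. For $j\leq L$ define
\[
f_{jb}(\lambda)=\frac jb\,\chi(t)\,v_j(y)\,\frac{z_b}Z,\qquad
g_{jb}(\lambda)=f_{jb}(\lambda)\one_{\{m_j\geq b/j\}},
\]
with both set to zero if $tZ=0$. Let
\[
\Omega(\lambda)=1+\frac1{t+\beta}+\frac1{Z+\beta}.
\]
By (F3), $\PP(\Omega>x)=O(x^{-2})$, uniformly in $n$ and $x\geq1$. As a
function of $(y,z)$, $f_{jb}$ is bounded, vanishes when $y_j=0$, and has
local Lipschitz constant $O(1+1/t+1/Z)$. So if the multiplicities of
$\lambda$ and $\lambda'$ differ by $O(1)$, then
\begin{equation}\label{eq:lip}
g_{jb}(\lambda')=f_{jb}(\lambda)+O(\beta\Omega(\lambda)).
\end{equation}

Let $U$ be the set of partitions which are equal to, or coarser than, some
member of $\cA$. Given $j$ and $b$, write $r=b/j$. For $\lambda$ with
$m_j\geq r$ and for $2\leq l\leq r$, let $\lambda^{j,l}$ be obtained by
merging $l$ parts equal to $j$ into one. These partitions form a chain, and
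each is strictly coarser than $\lambda$. Since $\cA$ is an antichain,
\[
\sum_{l=2}^r\one_\cA(\lambda^{j,l})\leq\one_U(\lambda^{j,r})-\one_U(\lambda).
\]
Multiply by $g_{jb}(\lambda)$ and sum over $\lambda$, $j$ and $b$. The
result has the form
\begin{equation}\label{eq:cover}
\sum_{\lambda\in\cA}C_n(\lambda)\leq\beta\sum_{\lambda\in U}D_n(\lambda)
\leq\beta p(n)\,\E[(D_n)_+],
\end{equation}
where $C_n\geq0$ and
\[
D_n(\lambda)=\frac1\beta\sum_{j,b:\ m_b\geq1}
\big[g_{jb}(\lambda_{jb})-g_{jb}(\lambda)\big].
\]
Here $\lambda_{jb}$ is obtained from $\lambda$ by breaking one part $b$ into
parts $j$.

We first bound $C_n$ from below. Call $\lambda$ \emph{good} if
$\Omega(\lambda)\leq\beta^{-2/3}$ and at most one of $m_1,\dots,m_{KH}$
vanishes. All but $O(\beta^{4/3})p(n)$ partitions are good. For a good
$\lambda$ and each pair $(j,b)$, at least $r-2$ of the values
$2\leq l\leq r$ satisfy $m_{lj}\geq1$. For each such $l$ we have
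$\lambda=(\lambda')^{j,l}$, where $\lambda'$ is obtained by breaking a part
$lj$ into parts $j$. This contributes $g_{jb}(\lambda')$ to $C_n(\lambda)$.
By \eqref{eq:lip}, and since $\chi\geq\theta$,
\begin{equation}\label{eq:C}
C_n(\lambda)\geq\sum_{j,b}\Big(\frac bj-2\Big)f_{jb}(\lambda)-O(\beta^{1/3})
\geq\Big(1-\frac{2L}H-o(1)\Big)\chi(t(\lambda)).
\end{equation}

Next consider $D_n$. By \eqref{eq:lip} it is $O(\Omega)$, and so it is
uniformly integrable. Passing to $\lambda_{jb}$ raises $y_j$ by $\beta b/j$
and lowers $z_b$ by $\beta b$. On the set where all coordinates are positive
and $\varphi(t)\neq\theta$, it follows that $D_n$ converges locally
uniformly to
\[
D=\sum_{j,b}\Big(\frac bj\frac\partial{\partial y_j}
-b\frac\partial{\partial z_b}\Big)f_{jb}
=\frac{(\chi\varphi)'(t)}{\varphi(t)}
+\chi(t)\Big(1-\frac{K-1}Z\Big)\sum_jjv_j,
\]
where we have used \eqref{eq:div}. That set has full measure under the limit
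law in (F1), so $\E[(D_n)_+]\to\E[D_+]$.

Under the limit law $Z$ is a Gamma$(K)$ variable, so $(K-1)/Z$ has mean $1$
and variance $1/(K-2)$. The function $\chi\varphi=\min(\varphi,\theta)$ is
unimodal and vanishes at $0$, so the positive part of its derivative
integrates to its maximum. Therefore
\[
\E[D_+]\leq\min\{\theta,(1-1/L)^{L-1}\}+\frac L{\sqrt{K-2}}.
\]
Combine this with \eqref{eq:cover} and \eqref{eq:C}. The members of $\cA$
which are not good contribute $o(\beta p(n))$. Since $K$ and $H$ may be
taken arbitrarily large, the proposition follows.
\end{proof}

\end{document}
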